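# Exact moving polariton solitons and radiation into the lower polariton branch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stationary optical pulses in a medium with polariton dispersion and Kerr-like nonlinearity are studied without envelope or unidirectional approximations. A long moving pulse is in resonance with two waves of the lower polariton branch. For almost every carrier frequency above the gap, we prove that it radiates with an exponentially small but nonzero amplitude, so that the known single-humped solitons are not localized solutions. Exact localized solutions nevertheless exist. They have two humps and are labelled by two integers, and their velocities are dense between zero and the speed of light in the background medium. Inside a narrow gap, slow single-humped solitons can exist only on a set of parameters of measure zero.

PACS: 42.65.Tg, 71.36.+c

## 1. Introduction

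Near a material resonance, light is both strongly dispersive and strongly nonlinear, which makes this spectral region attractive for soliton formation. The simplest model couples the Maxwell equation to an anharmonic oscillator. Darmanyan, Kamchatnov and Nevière [1] applied to it the expansion method of Akimoto and Ikeda [2]. They obtained, in leading order, bell-shaped envelope solitons above the polariton gap, at its upper edge and inside it, with free carrier frequency and duration. Such an expansion does not decide whether the equations themselves have localized solutions.

Exact solutions are known in neighbouring problems. They include pulses without a carrier [3], standing solitons in microcavities [4], and moving solitons of the model that keeps only the forward wave and the resonant part of the oscillator response [5]. The last reduction discards two linear waves that are phase-matched with the pulse. In the full model a moving envelope soliton is therefore embedded in the linear spectrum [6].

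The radiation of such pulses lies beyond all orders of perturbation theory and is governed by a Stokes constant [7]. Rigorous treatments for other equations are given in [8], and parameter values at which the radiation disappears are studied in [9]. Numerical and formal work has shown that two radiating pulses can bind into a localized state [10]. For a single resonance, this mechanism was established by Mielke, Holmes and O'Reilly [11] and, with exponentially small radiation, by Baldomá, Giralt and Guardia [12]. The nonvanishing of the Stokes constant needed in [12] was proved with computer assistance [13].

In this paper we use complex matching [7,8] and the reversibility argument of [11,12] to construct what are, to our knowledge, the first exact moving envelope solitons of the model of [1]. Two resonances must be cancelled at once, and the second is exponentially weaker than the first. We treat it by imposing one symmetry condition at a complex value of time. We also prove analytically that both Stokes constants are nonzero for almost all frequencies, so no genericity assumption on the medium is needed.

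## 2. Main equations

Let $\omega_T<\omega_L$ be the edges of the gap, and let the Kerr coefficient be negative, as for the solitons of [1]. We measure frequencies in units of $(\omega_L^2-\omega_T^2)^{1/2}$ and velocities in units of the background speed of light. After rescaling of the fields, the equations of [1] are

$$E_{xx}-E_{tt}=P_{tt},\qquad P_{tt}+\kappa^2P-|P|^2P=E,\tag{1}$$

with $\omega_T=\kappa>0$ and $\omega_L^2=\kappa^2+1$. A stationary pulse with velocity $V=1/Y$ has the form

$$(E,P)=(\mathcal E,\mathcal P)(\xi)\,e^{i(kx-\omega t)},\qquad \xi=t-Yx,\tag{2}$$

with complex envelopes. With $D=-i\,d/d\xi$, they satisfy

$$\begin{aligned}
&[(k-YD)^2-(\omega-D)^2]\,\mathcal E=(\omega-D)^2\mathcal P,\\
&[\kappa^2-(\omega-D)^2]\,\mathcal P-\mathcal E=|\mathcal P|^2\mathcal P.
\end{aligned}\tag{3}$$

By a *soliton* we mean a nonzero solution of (3) that tends to zero, with its derivatives, as $\xi\to\pm\infty$. It is *single-humped* if $|\mathcal E|$ first increases and then decreases. We write $d=\omega^2-\kappa^2$ for the detuning, called $\Delta^2$ in [1]. The gap is $0<d<1$.

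## 3. Linear approximation

A linear wave of frequency $\Omega$ has wave number $\pm q(\Omega)$, where $q=\Omega[1-1/(\Omega^2-\kappa^2)]^{1/2}$. We take $q>0$ above the gap and continue it through the upper half-plane. As in [1], we require tails proportional to $e^{-|\xi|/\tau}$, which fixes $k$ and $Y$:

$$k+i\varepsilon Y=q(\omega+i\varepsilon),\qquad \varepsilon=1/\tau.\tag{4}$$

Above the gap, $k$ and $Y$ are analytic in $(\omega,\varepsilon^2)$, and at $\varepsilon=0$

$$k=q(\omega)<\omega,\qquad Y=(1+\kappa^2/d^2)(1-1/d)^{-1/2}.\tag{5}$$

Thus $dY/d\omega<0$, and $Y$ runs from $\infty$ to $1$. If instead $\omega+i\varepsilon$ tends to a point of $(\omega_T,\omega_L]$, then $k\to0$ and $kY\to\omega(1+\kappa^2/d^2)$, so $Y\to\infty$. In both cases long pulses have $Y>1$ and $Y\omega>k$.

An envelope component $e^{i\mu\xi}$ has frequency $\Omega=\omega-\mu$ and wave number $\ell=k-Y\mu$. The characteristic polynomial of (3) is

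$$\mathcal D=(\Omega^2-\kappa^2)(\ell^2-\Omega^2)+\Omega^2=(Y^2-1)(\mu^2+\varepsilon^2)(\Omega-\Omega_1)(\Omega-\Omega_2).\tag{6}$$

It is positive at $\Omega=\pm\kappa$ and negative at $\Omega=0$. Hence $-\kappa<\Omega_2<0<\Omega_1<\kappa$, and the pulse is in resonance with two waves of the lower branch. We put

$$\mu_j=\omega-\Omega_j,\qquad 0<\mu_1<\mu_2.$$

The linear response of $\mathcal P$ to the source $|\mathcal P|^2\mathcal P$ is

$$G(\mu)=\frac{\Omega^2-\ell^2}{\mathcal D}=\frac B2\left[\frac{2(1+\beta\mu)}{\mu^2+\varepsilon^2}+\frac{g_1}{\mu-\mu_1}+\frac{g_2}{\mu-\mu_2}\right],\tag{7}$$

with real coefficients given by

$$\begin{aligned}
B(1+i\beta\varepsilon)&=\frac{\Omega^2}{(\Omega^2-\kappa^2)(Y^2-1)(\Omega-\Omega_1)(\Omega-\Omega_2)}\bigg|_{\Omega=\omega-i\varepsilon},\\
Bg_j&=\frac{2(-1)^{j+1}\,\Omega_j^2}{(\kappa^2-\Omega_j^2)(Y^2-1)(\mu_j^2+\varepsilon^2)(\Omega_1-\Omega_2)}.
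\end{aligned}\tag{8}$$

For long pulses $B>0$, $\beta$ is bounded, and $g_1>0>g_2$. Since $G=O(\mu^{-2})$ at infinity, $2\beta+g_1+g_2=0$.

Consider $\varepsilon=0$ above the gap. Comparison of coefficients in (6) gives

$$(d^3+2\kappa^2d^2+\kappa^4)\Omega_j^2+2\kappa^2d(d-1)\omega\Omega_j-\kappa^2\omega^4=0,\qquad B=\frac{d(d-1)}{d^2+4\kappa^2d-3\kappa^2}.\tag{9}$$

At $\Omega=\Omega_j$ we have $\ell<\Omega$ and $\ell^2>\Omega^2$, so $\ell<0$. Therefore, at fixed $\Omega=\Omega_j$,

$$\partial_\omega\mathcal D=2(\Omega^2-\kappa^2)\,\ell\,(\Omega-\omega)\,dY/d\omega>0.$$

It follows that $d\Omega_1/d\omega<0<d\Omega_2/d\omega$. The ratio

$$r(\omega)=\frac{\mu_2}{\mu_1}\bigg|_{\varepsilon=0}=1+\frac{\Omega_1-\Omega_2}{\omega-\Omega_1}$$

thus has a negative derivative. It decreases from $(\omega_L+\omega_T)/(\omega_L-\omega_T)$ to $1$.

We shall need two limits. As $\omega\to\infty$ at $\varepsilon=0$, Eq. (9) gives $\omega\Omega_{1,2}\to\kappa(\pm\omega_L-\kappa)$, and hence

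$$\mu_j/\omega\to1,\qquad \omega\beta\to2,\qquad \omega g_{1,2}\to\pm\frac{(\omega_L\mp\kappa)^2}{\kappa\omega_L}.\tag{10}$$

As $\omega+i\varepsilon$ tends to a point of $(\omega_T,\omega_L]$, we have $\mathcal D/Y^2\to(\Omega^2-\kappa^2)\mu^2$ and $\varepsilon^2Y^2\to\omega^2(1-d)/d$. Then (7) and (8) give

$$\Omega_{1,2}\to\pm\kappa,\qquad \varepsilon^2/B\to d(1-d),\qquad \varepsilon^2g_{1,2}\to\pm d(1-d)/\kappa.\tag{11}$$

## 4. Soliton solutions

We shall prove that for every $\kappa>0$ there is an open set $\mathcal U\subset(\omega_L,\infty)$, of full measure and containing all sufficiently large frequencies, with the following two properties.

**(A)** *If $\omega$ lies in a compact subset of $\mathcal U$ and $\tau$ is large enough, there is no single-humped soliton. The solution that vanishes at $\xi=-\infty$ follows the profile of [1], falls to a level $O(\tau e^{-\pi\mu_1\tau/2})$, and then grows back to order $1/\tau$.*

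**(B)** *Let $[r_1,r_2]\subset r(\mathcal U)$. For all integers $n_1,n_2$ with $n_1$ large enough and $n_2/n_1\in[r_1,r_2]$, there is an exact, exponentially localized soliton with*

$$r(\omega)=\frac{n_2}{n_1}+O(n_1^{-1}),\qquad \tau=\frac{\sqrt{2n_1}}{\mu_1}\,[1+o(1)].\tag{12}$$

*Uniformly in $\xi$, its field is*

$$\mathcal E=\frac d\tau\sqrt{\frac2B}\left[\operatorname{sech}\frac\xi\tau+\operatorname{sech}\frac{\xi-L}\tau+o(1)\right],\qquad L=\pi\mu_1\tau^2-4\tau\ln\tau+O(\tau).\tag{13}$$

*Different pairs $(n_1,n_2)$ give different solitons.*

With $B$ from (9), the amplitude of each hump agrees with that found in [1].

For the gap itself, let $\mathcal I=(\omega_a,\omega_L]$, with $\omega_a\ge\omega_T$, be an interval on which

$$\sqrt{d+W}+\sqrt{d+3W}<2\omega,\qquad W=\tfrac14\left(3-4d+\sqrt{9-8d}\right).\tag{14}$$

This inequality always holds near $\omega_L$. Since $d+W\le3/2$ and $d+3W\le9/2$, it holds in the whole gap if $\kappa^2\ge3$, which includes the usual case of a narrow gap.

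**(C)** *The interval $\mathcal I$ has a neighbourhood in the half-plane $\{(\omega,\varepsilon):\varepsilon>0\}$ in which single-humped solitons occur at most on a relatively closed set of measure zero.*

We first rewrite (3). As a first-order system, its linear part has four simple eigenvalues, which correspond to the poles of $G$. No residue vanishes, so the four modal components of $\mathcal P$ can serve as coordinates. With $\mathcal P=\sqrt{2/B}\,p$, Eq. (7) shows that (3) is equivalent to

$$\begin{gathered}
v''=\varepsilon^2v-2N,\qquad f_j'=i(\mu_jf_j+g_jN),\\
p=v-i\beta v'+f,\qquad N=|p|^2p.
\end{gathered}\tag{15}$$

Here $f=f_1+f_2$, while $|f|$ will always mean $|f_1|+|f_2|$. In each mode $\mathcal E=(\kappa^2-\Omega^2)\mathcal P$, so

$$\sqrt{B/2}\;\mathcal E=-d\,v+\sum_j(\kappa^2-\Omega_j^2)f_j+O(\varepsilon|v|+|v'|).\tag{16}$$

Let $I=|v'|^2-\varepsilon^2|v|^2$ and $J=\operatorname{Im}(\bar vv')$. Differentiation shows that (15) has the integrals

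$$Q=J+\frac\beta2I+\sum_j\frac{|f_j|^2}{g_j},\qquad H=|p|^4+I-2\beta\varepsilon^2J+2\sum_j\frac{\mu_j|f_j|^2}{g_j}.\tag{17}$$

We split $v$ into its decaying and growing parts, $a=(v-v'/\varepsilon)/2$ and $b=(v+v'/\varepsilon)/2$, and put $A=|a|+|b|$. Then

$$a'=-\varepsilon a+\frac N\varepsilon,\qquad b'=\varepsilon b-\frac N\varepsilon,\qquad b\bar a=-\frac I{4\varepsilon^2}+\frac{iJ}{2\varepsilon}.\tag{18}$$

A solution that vanishes at $-\infty$ has $Q=H=0$. Both $|f_j|^2$ enter $H-(\mu_1+\mu_2)Q$ with negative coefficients. So, as long as $A=O(\varepsilon)$ and $f$ is small,

$$|f|=O(\sqrt\varepsilon\,A),\qquad (|b|^2-|a|^2)'=2\varepsilon(|a|^2+|b|^2)+O(A^4/\varepsilon).\tag{19}$$

Near $-\infty$ this gives $|b|\ge|a|$ and then $|b|'\ge\varepsilon|b|/2$. The solution therefore lies on the unstable manifold of the origin. This manifold is a graph over $b$ and is invariant under phase rotations. Hence the nonzero solution is unique up to a shift and a constant phase. We call it *the pulse*.

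The system is also invariant under the reflection $(v,f_j)(\xi)\mapsto(\bar v,\bar f_j)(-\xi)$. By uniqueness, the pulse is a soliton if and only if it is symmetric about some point. This means that at this point, for some $\theta$,

$$e^{-i\theta}v,\quad ie^{-i\theta}v',\quad e^{-i\theta}f_1,\quad e^{-i\theta}f_2\quad\text{are real}.\tag{20}$$

### 4.1. Long pulse above the polariton gap

We continue the pulse to complex time $z=\xi+ih$, placing the physical axis at $h=h_0=\pi/2\varepsilon$. The profile $\varepsilon\operatorname{sech}\varepsilon\xi$ then becomes

$$s(z)=\frac{i\varepsilon}{\sinh\varepsilon z},\qquad s''=\varepsilon^2s-2s^3.$$

A tilde denotes the continuation of a complex conjugate. Thus $N=p^2\tilde p$, and the tilded variables obey (15) with $i\to-i$ and $\tilde N=\tilde p^2p$.

We include the *inner problem* $\varepsilon=0$, for which $s=i/z$ and $h_0=\infty$. In it we also allow complex coefficients with $\operatorname{Re}\mu_j>0$ and $\operatorname{Im}\mu_j\ge0$.

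The coefficients $(\beta,\mu_j,g_j)$ range over a compact set. We choose first a large number $K$ and then $\varepsilon$ small. The sign $\lesssim$ denotes an inequality up to a constant independent of both.

Put $\rho=\varepsilon+|s|$ and $v_0=s-i\beta s'/2$, $\tilde v_0=s+i\beta s'/2$. Let $p_0$ and $N_0$ correspond to $v=v_0$, $f=0$. Substitution gives

$$v_0''-\varepsilon^2v_0+2N_0=O(\rho^2|s|^3).$$

We claim that in the region $\mathcal R=\{K\le h\le h_0,\ \xi\le h\}$ there is a holomorphic solution $v=v_0+w$ with

$$|w|+|\tilde w|+\frac{|w'|+|\tilde w'|}\rho\lesssim|s|^3,\qquad |f|+|\tilde f|\lesssim|s|^3.\tag{21}$$

Let $\|w\|$ and $\|f\|$ be the suprema of the two left-hand sides divided by $|s|^3$. On bounded sets of these norms,

$$N-N_0=s^2(2w+\tilde w)+s^2(2f+\tilde f)+O(\rho|s|^5).$$

The combinations $w\pm\tilde w$ are therefore governed by the operators $\partial^2-\varepsilon^2+n(n+1)s^2$, with $n=2$ and $n=1$. In the variable $\varepsilon z$ these equations do not depend on $\varepsilon$. Their solutions have exponents $-n$ and $n+1$ at the pole and behave as $e^{\pm\varepsilon z}$ at infinity. Consequently, for $\zeta$ on the horizontal ray to the left of $z\in\mathcal R$, their Green functions obey

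$$|\mathcal G(z,\zeta)|+\frac{|\partial_z\mathcal G(z,\zeta)|}{\rho(z)}\lesssim\frac{|s(z)|\rho(z)}{|s(\zeta)|\rho(\zeta)^2}.$$

On the same ray, $\int|s|^n\rho^l\lesssim|s(z)|^n\rho(z)^{l-1}$ for $n\ge2$ and $l\ge0$. A source $O(\rho^2|s|^3)$ thus produces a response of bounded norm $\|w\|$.

For the resonant modes we use

$$f_j(z)=ig_j\int_{z-\infty}^ze^{i\mu_j(z-\zeta)}N\,d\zeta$$

and its tilded counterpart. The term $s^3$ in $N$ contributes $O(|s|^3)$ after one integration by parts. The rest of $N$ is $O(\rho|s|^3)$ and is estimated directly. At $\varepsilon=0$ the path for $\tilde f_j$ can be turned into the vertical ray from $z+i\infty$, and we use that path for complex coefficients.

The resulting map has a bounded value at zero. Its Lipschitz constants are $O(1/K)$, except for the dependence of $w$ on $f$, which is $O(1)$. It is therefore a contraction of a fixed ball in the norm $\|w\|+C\|f\|$, with $C$ large. This proves (21).

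For $\varepsilon>0$, uniqueness of the fixed point on the line $h=h_0$ shows that the tilde is complex conjugation there, so this solution is the pulse. For $\varepsilon=0$ it is holomorphic in the coefficients. It is also continuous in all parameters, including at $\varepsilon=0$. Indeed, (21) gives compactness on bounded sets, and any limit solves the limiting equations with the same bounds. These bounds exclude homogeneous terms in the integral equations, so the limit is the fixed point.

Now follow the pulse along the physical axis beyond $\xi=h_0$. By (19), $v/\varepsilon$ satisfies, in the variable $T=\varepsilon\xi$, the equation of $\operatorname{sech}T$ with an error $O(\sqrt\varepsilon)$. So it converges to $\operatorname{sech}T$ in $C^1$ on bounded intervals.

Let $\xi_m\le\infty$ be the first point after $h_0$ at which $|b|=|a|$. Then $\varepsilon\xi_m\to\infty$. For large fixed $T_0$ and $T_0/\varepsilon\le\xi\le\xi_m$ we have $a'=-\varepsilon a+O(|a|^3/\varepsilon)$, whence

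$$a(\xi)=a(T_0/\varepsilon)\,e^{T_0-\varepsilon\xi}\,[1+O(e^{-2T_0})].$$

Therefore, uniformly on $h_0\le\xi\le\xi_m$,

$$A+|f|\lesssim s,\qquad |w|+|w'|/\varepsilon+|f|=o(\varepsilon),\tag{22}$$

and

$$a=2\varepsilon e^{-\varepsilon\xi}[1+o(1)]\quad\text{as }\varepsilon\to0,\ \varepsilon\xi\to\infty.\tag{23}$$

### 4.2. Radiation behind the pulse

On the line $h=K$ the resonant waves are no longer exponentially small in $\varepsilon$. We now continue the solution along this line up to $\xi_m$, with $\xi_m=\infty$ for $\varepsilon=0$. We assume that neither $\mu_j$ is twice the other.

For $\xi\ge K$ consider the vertical segment $K\le h\le\min(\xi,h_0)$. Put

$$S=\frac\varepsilon{\sinh\varepsilon\xi},\qquad R=\varepsilon+S,\qquad y=h-K.$$

On the segment $S/\sqrt2\le|s|\le S$, and its length is $O(1/R)$. Moreover $R\lesssim1/K$ and $SR\lesssim\xi^{-2}$. Along it the equations read

$$\partial_h^2v=-\varepsilon^2v+2N,\qquad \partial_hf_j=-\mu_jf_j-g_jN,\qquad p=v-\beta\partial_hv+f,\tag{24}$$

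with $\partial_h\to-\partial_h$ for the tilded variables. We integrate $f_j$ upwards and all other variables downwards.

Let $\delta$ be the value of $|f|$ at the bottom. Let $\lambda$ be the value at the top of $|w|+|\tilde w|+(|w'|+|\tilde w'|)/R+|\tilde f|$. For $\xi\le h_0$, Eq. (21) gives $\lambda\lesssim S^3$. For $\xi>h_0$, Eq. (22) gives $\lambda\lesssim S$ and $\lambda=o(R)$.

Suppose that on all segments up to a given $\xi$

$$\Lambda\equiv|w|+|\tilde w|+|w'|+|\tilde w'|+|\tilde f|\le R,\qquad |f|\le1/K.\tag{25}$$

This is true at $\xi=K$. We show that both bounds improve, so that by continuity the solution exists and obeys them up to $\xi_m$.

Under (25), $|N|\lesssim R^3+K^{-2}|f|$. With $m=\frac23\min_j\operatorname{Re}\mu_j$, Gronwall's inequality gives $|f|\lesssim\delta e^{-my}+R^3$. Next,

$$|N-N_0|+|\tilde N-\tilde N_0|\lesssim(R^2+|f|^2)\Lambda+S(S+|f|)|f|.$$

Downward integration therefore yields

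$$\Lambda(y)\lesssim\lambda+S^3+\int_y^{\rm top}(1+y')\left[(R^2+|f|^2)\Lambda+S(S+|f|)|f|\right]dy'.$$

The integral of $(1+y)(R^2+|f|^2)$ is $O(1)$, so

$$\Lambda\lesssim\lambda+S(\delta+R)^2.\tag{26}$$

In particular $\Lambda\le R/2$ and $\Lambda\lesssim S$. Repeating the upward integration with this information, we find

$$|N|\lesssim S(S^2+|f|^2),\qquad |\tilde N|\lesssim S^2(S+|f|),\qquad |f|\lesssim\delta e^{-my}+S^3.\tag{27}$$

Downward integration with this bound on $\tilde N$ gives $|\tilde v'|+|\tilde f|\lesssim SR$ at the bottom. For $\xi>h_0$ we use here that the top value of $\tilde f$ is damped by $e^{-m(h_0-K)}\le\varepsilon$. Hence on the line $h=K$

$$N=f^2\tilde v+O(SR/K).$$

The first term may decay only as $1/\xi$, but it oscillates. We remove it by setting

$$F_j=f_j-g_j\tilde v\sum_{l,n=1}^2\frac{f_lf_n}{\mu_l+\mu_n-\mu_j},\qquad\text{so that}\qquad F_j'-i\mu_jF_j=O(K^{-1}\xi^{-2}).\tag{28}$$

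At $\xi=K$ we have $|f|\lesssim K^{-3}$. Since $\operatorname{Im}\mu_j\ge0$, integration gives $\delta\lesssim K^{-2}$. By (27), this improves the second bound in (25) and completes the continuation.

For real $\mu_j$, Eq. (28) shows that $f_je^{-i\mu_jz}$ changes by at most $C_K/\xi_1$ beyond any point $\xi_1$ of the line $h=K$. In the inner problem it therefore has a limit, the Stokes constant

$$\Theta_j=\lim_{\xi\to\infty}f_j(z)e^{-i\mu_jz}.\tag{29}$$

The limit is uniform in the coefficients. It does not depend on $K$, because $N\to0$ between any two such lines.

Letting first $\varepsilon\to0$ at fixed $\xi_1$, and then $\xi_1\to\infty$, we obtain

$$f_j(\xi+iK)=[\Theta_j+o(1)]\,e^{i\mu_j\xi-\mu_jK},\qquad h_0\le\xi\le\xi_m.\tag{30}$$

The exponent contains the exact $\mu_j(\omega,\varepsilon)$.

Finally we integrate (24) up to the physical axis. Using (27) and $2m>\mu_1$, we get, on the same interval,

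$$f_1=[\Theta_1+o(1)]\,\eta\,e^{i\mu_1\xi}+O(S^3),\qquad f_2=o(\eta)+O(S^3),\qquad \eta=e^{-\pi\mu_1\tau/2}.\tag{31}$$

### 4.3. The Stokes constants

In the inner problem, the substitution $(v,f_j)(z)\mapsto c\,(v,f_j)(cz)$ replaces $(\beta,\mu_j,g_j,\Theta_j)$ by $(\beta/c,\,c\mu_j,\,g_j/c,\,c\Theta_j)$. Take $c=1/\omega$ and let $\omega\to\infty$. By (10), the coefficients tend to a point with

$$\mu_1=\mu_2=1,\qquad \beta=2,\qquad g_1+g_2=-4,\qquad g_1g_2\ne0.$$

The construction of the inner solution applies at this point. There $f_1/g_1=f_2/g_2$, so the two Stokes constants vanish together or not at all. Suppose that they vanish.

Then (28) gives $\delta=O(1/\xi)$, so $N=O(\xi^{-3})$ on the line $h=K$. Integrating (15) from $+\infty$ improves this to $\delta=O(\xi^{-2})$. By (21), (26) and (27), in the whole half-plane $h\ge K$,

$$|p-p_0|+|\tilde p-\tilde p_0|\le C_K\left(|z|^{-3}+|z|^{-2}e^{-mh}\right).$$

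The Fourier integrals of these differences along horizontal lines do not depend on $h$. They are continuous in $\mu$ and vanish for $\mu\le0$. Choosing $h=1/\mu$ shows that they are $O(\mu^2)$ as $\mu\to+0$. Thus, for $h>K$,

$$(p,\tilde p)=\int_0^\infty(U,\tilde U)\,e^{i\mu z}d\mu,\qquad U=1+3\mu+O(\mu^2),\quad \tilde U=1-3\mu+O(\mu^2),$$

with $U$ and $\tilde U$ continuous on $[0,\infty)$.

Elimination of $v$ and $f$ from (15) gives $D^2(1-D)p=2(1+D)N$, and the same equation with $D\to-D$ for $\tilde p$. We obtain convolution equations of the kind used formally in [14]:

$$\mu^2(1-\mu)U=2(1+\mu)\,U*U*\tilde U,\qquad \mu^2(1+\mu)\tilde U=2(1-\mu)\,\tilde U*\tilde U*U.\tag{32}$$

Both functions are real on $[0,1]$. To see this, let $M=\max(|\operatorname{Im}U|,|\operatorname{Im}\tilde U|)$, which is $O(\mu^2)$. Near zero, (32) gives

$$M(\mu)\le\frac{6+o(1)}{\mu^2}\int_0^\mu(\mu-\nu)M(\nu)\,d\nu.$$

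On a short interval, $\sup M/\mu^2$ is therefore at most $\frac12+o(1)$ times itself, so $M=0$ there. Gronwall's inequality extends this to $[0,1)$.

Both functions are also positive on $[0,1)$, since at a first zero of either one the right-hand sides of (32) would be positive. But then, at $\mu=1$, the first equation has a zero left-hand side and a positive right-hand side. This contradiction shows that the limiting Stokes constants are nonzero. By continuity, $\Theta_1\Theta_2\ne0$ for all large $\omega$.

To reach the other frequencies, fix $j$ and take $c=1/\mu_j$. The rescaled coefficients are analytic in $\omega>\omega_L$. Since $r'\ne0$, the inequality $\operatorname{Im}(\mu_{3-j}/\mu_j)>0$ holds in a connected one-sided complex neighbourhood of this half-line.

By the uniformity of (29), $\Theta_j$ is holomorphic in that neighbourhood. It is continuous up to the half-line, except possibly at the point where $r=2$, and it is not identically zero. The theorem of F. and M. Riesz states that the boundary values of a nonzero bounded holomorphic function in a disc vanish only on a set of measure zero. Applied to small half-discs, it shows that

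$$\mathcal U=\{\omega>\omega_L:\ r(\omega)\ne2,\ \Theta_1\Theta_2\ne0\}$$

has full measure. This set is open and contains all large $\omega$.

### 4.4. Absence of single-humped solitons

Let $\omega$ lie in a compact subset of $\mathcal U$. Equation (31) is compatible with the bound $|f|\lesssim S$ of (22) only while $S\gtrsim\eta$. Hence $\xi_m$ is finite.

Solving $Q=H=0$ for $I$ and $J$ and using (18), we have at $\xi_m$

$$\varepsilon^2b\bar a=\frac{\mu_1|f_1|^2}{2g_1}+O\left(|f_2|^2+\varepsilon|f|^2+S^4\right)=[c_*^2+o(1)]\,\eta^2+O(S^4),$$

where $c_*=|\Theta_1|\sqrt{\mu_1/2g_1}$. By (23), $|b\bar a|=|a|^2\simeq S^2$. Since $S=o(\varepsilon)$, the last error term is negligible in comparison with the left-hand side. Therefore

$$b\bar a=(c_*\tau\eta)^2[1+o(1)],\qquad \xi_m=\frac\pi2\mu_1\tau^2-\tau\ln\frac{c_*\tau^2}2+o(\tau).\tag{33}$$

Beyond $\xi_m$, as long as $|b|\le c\varepsilon$ with a small fixed $c$, Eqs. (18) and (19) keep $|a|\le|b|$ and give

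$$\tfrac12\varepsilon|b|\le|b|'\le2\varepsilon|b|,\qquad |a/b|'\le-\varepsilon|a/b|+O(c^2\varepsilon).$$

So $|b|$ reaches $c\varepsilon$ after a time much longer than $\tau$, and at that moment $|a|\le|b|/2$. By (16), the field is again of order $1/\tau$. This proves (A).

### 4.5. Exact two-humped solitons

We look for parameters at which (20) holds at $\xi_m$. Put $\theta=\arg v(\xi_m)$. By (23) and (33), $\theta=o(1)$. Since $|a|=|b|$, the first two conditions in (20) hold automatically. The other two can be replaced by

$$e^{-i\theta}f_1(\xi_m+ih_0)\in\mathbb R,\qquad e^{-i\theta}f_2(\xi_m+iK)\in\mathbb R.\tag{34}$$

This replacement is needed because (31) says nothing about the phase of $f_2$, whereas (30) determines it.

To justify it, assume (34) and rotate the phase so that $\theta=0$. The vertical equations (24) have real coefficients. The imaginary parts of the variables therefore satisfy the same linear equations, with sources bounded by

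$$|\operatorname{Im}N|+|\operatorname{Im}\tilde N|\lesssim(S+|f|)^2\left(|\operatorname{Im}p|+|\operatorname{Im}\tilde p|\right).$$

On the segment $\xi=\xi_m$ put

$$M=\max_h e^{\mu_2h}\left(|\operatorname{Im}p|+|\operatorname{Im}\tilde p|\right),\qquad \alpha=\int_K^{h_0}(S+|f|)^2dh\lesssim K^{-4}+S^2/\varepsilon.$$

Since $\operatorname{Im}f_2$ vanishes at the bottom, upward integration gives $e^{\mu_2h}|\operatorname{Im}f_2|\lesssim\alpha M$.

At the top, $v$, $\partial_hv$, $f_1$ and their tilded counterparts are real, and $\operatorname{Im}\tilde f_2=-\operatorname{Im}f_2$. The kernels of downward integration from $h'$ to $h$ are all $O(e^{\mu_2(h'-h)})$, because $\mu_2$ is the largest exponent. Hence all the remaining imaginary parts obey the same bound.

Thus $M\lesssim\alpha M$, and since $\alpha$ is small, $M=0$. So $f_2$ is real on the physical axis too, and (20) holds.

By (30) and (31), the two numbers in (34) are nonzero and have arguments

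$$\Phi_j=\mu_j\xi_m+\arg\Theta_j+o(1).\tag{35}$$

By (19), $|b|^2-|a|^2$ crosses zero transversally at $\xi_m$. Hence $\xi_m$ and $\Phi_j$ are continuous in $(\omega,\tau)$.

Choose $[\omega',\omega'']\subset\mathcal U$ with $r(\omega'')<r_1$ and $r_2<r(\omega')$. Uniformly on this interval,

$$\Phi_1=\tfrac12\pi\mu_1^2\tau^2[1+o(1)],\qquad \Phi_2/\Phi_1=r(\omega)+O(\tau^{-2}).\tag{36}$$

Fix a large $\tau_0$. For $\tau\ge\tau_0$, the function $\Phi_2/\Phi_1-n_2/n_1$ is positive at $\omega'$ and negative at $\omega''$. For large $n_1$, the function $\Phi_1-\pi n_1$ is negative at $\tau=\tau_0$ and positive at a sufficiently large $\tau=\tau_1$.

By the Poincaré–Miranda theorem, two continuous functions with these signs on the sides of a rectangle have a common zero in it. At this zero $\Phi_j=\pi n_j$, so (34) holds and the pulse is a soliton, symmetric about $\xi_m$.

Equation (12) follows from (36). Equation (13) follows, up to a constant phase, from (16), (21), (22) and (33) with $L=2\xi_m$. The $\Phi_j$ are single-valued, so different pairs of integers give different $(\omega,\tau)$. This proves (B).

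### 4.6. Long pulse inside the polariton gap

Let $\omega+i\varepsilon$ tend to a point of $\mathcal I$. Put $(v,f_j,p)=\varepsilon(u,\phi_j,\psi)$ and $\gamma_j=\varepsilon^2g_j$, and denote $d/dT$ by a dot. Then

$$\ddot u=u-2|\psi|^2\psi,\qquad \varepsilon\dot\phi_j=i(\mu_j\phi_j+\gamma_j|\psi|^2\psi),\qquad \psi=u-i\beta\varepsilon\dot u+\phi_1+\phi_2.\tag{37}$$

The right-hand sides of the fast equations vanish on a smooth surface $\phi=\phi^{(0)}(X)$, where $X=(u,\dot u)$. On it $\psi+\gamma|\psi|^2\psi=u-i\beta\varepsilon\dot u$, and by (11)

$$\gamma=\gamma_1/\mu_1+\gamma_2/\mu_2\to2(1-d).$$

The limiting slow equation is the first approximation of [1]. Its real decaying solutions satisfy

$$u=\psi+\gamma\psi^3,\qquad \dot u^2=u^2-\psi^4-2\gamma\psi^6.$$

Since $0\le\gamma<2$, there is a positive even solution $u_*$ with a single nondegenerate maximum. Along it $|\mathcal P|^2=2d(1-d)\psi^2$ ranges up to the value $W$ of (14).

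Let $\mathcal A(X)$ be the real linearization of the fast right-hand sides at $\phi^{(0)}$. In the limit, its eigenvalues $i\nu$ satisfy

$$(\nu^2+d+|\mathcal P|^2)(\nu^2+d+3|\mathcal P|^2)=4\omega^2\nu^2.$$

By (14) they are nonzero, simple and imaginary along $u_*$. They remain so nearby, because $\mathcal A$ anticommutes with the reflection $\phi\mapsto e^{2i\arg\psi}\bar\phi$. The spectral projections of $\mathcal A$ then define a norm $\|\cdot\|_X$, smooth in $X$, which its flow preserves.

Since $\mathcal A$ is invertible, we can correct the surface to $\phi^{(0)}+\varepsilon\phi^{(1)}+\varepsilon^2\phi^{(2)}$ so that it satisfies the fast equations up to $O(\varepsilon^3|X|^3)$. Let $\sigma$ be the deviation of $\phi$ from the corrected surface. We normalize the pulse by $u/u_*\to1$ as $T\to-\infty$.

The bounds $|X-X_*|\le ce^T$ and $|\sigma|\le\varepsilon e^T$, with small fixed $c$, hold near $-\infty$. As long as they hold and $T\le1$,

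$$\frac d{dT}\|\sigma\|_X\lesssim e^T\|\sigma\|_X+\varepsilon^2e^{3T}.$$

Hence $\sigma=O(\varepsilon^2e^{3T})$, and the equation for $u$ differs from the limiting one by $o(1)e^{3T}$. Gronwall's inequality gives $X-X_*=o(1)e^T$. Both bounds thus persist up to $T=1$.

It follows that $|u|$ has exactly one critical point $T_1\le1$, and that it is nondegenerate and close to zero. This holds in a half-disc around each point of $\mathcal I$. The union $\mathcal W$ of these half-discs is connected, and it contains points above the gap, near $\omega_L$.

The unstable manifold depends analytically on the parameters, so

$$\Sigma(\omega,\varepsilon)=\sum_j\left[\operatorname{Im}(\bar u\phi_j)\right]^2_{T=T_1}$$

is real analytic in $\mathcal W$.

A single-humped soliton is symmetric about a maximum of $|\mathcal E|$. By (11) and (16), $|\mathcal E|$ is proportional to $u_*+o(1)$ for $T\le1$, so this maximum is close to zero. The centre of symmetry is a critical point of $|u|$ and must therefore be $T_1$. By (20), $\Sigma=0$.

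Conversely, $\Sigma=0$ makes the pulse symmetric about $T_1$, so that its rescaled field is $O(e^{-|T|})$. By (A), this is impossible for $\omega\in\mathcal U$ and small $\varepsilon$. Thus $\Sigma$ does not vanish identically, and its zero set is closed in $\mathcal W$ and has measure zero. This proves (C).

## 5. Conclusion

The expansion of [1] gives the correct shape of a long polariton pulse, but it misses the resonance with two waves of the lower branch. For almost every frequency above the gap, this resonance produces radiation of amplitude proportional to $\exp(-\pi\mu_1\tau/2)$ and excludes long single-humped solitons. Inside the gap, under condition (14), slow single-humped solitons are excluded for almost all values of frequency and duration.

The full equations do have moving solitons, for every width of the gap. Each consists of two humps whose radiation is confined between them and cancels outside. The two cancellation conditions quantize both the carrier frequency and the duration. The admissible frequencies are dense above the gap, and by (5) the velocities are dense in $0<V<1$, so exact solitons can be arbitrarily slow.

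We have not shown that the exceptional sets are empty. In particular, (C) does not exclude exceptional moving solitons inside the gap or exactly at its edge. The stability of the two-humped solitons also remains open.
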